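\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\h}{\mathbf{H}}
\newcommand{\Sph}{\mathbf{S}^2}
\newcommand{\SO}{\mathrm{SO}(3)}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem*{Rivin}{Theorem of Rivin}
\theoremstyle{definition}
\newtheorem*{chU}{Characterization $U$}
\newtheorem*{chE}{Characterization $E$}
\theoremstyle{remark}
\newtheorem*{Note}{Note}
\newtheorem*{Notes}{Notes}

\begin{document}
\title[Convex polyhedra inscribed in an egg]{A characterization of the
convex polyhedra that can be inscribed in every smooth egg}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a combinatorial type of convex polyhedron that can be inscribed
in the sphere can be inscribed in every convex surface close to the sphere,
with no smoothness assumed. It follows that it can be inscribed in every
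closed convex surface of class $C^{1,1}$. Every such surface other than an
ellipsoid admits strictly more types than the sphere. This answers the
stability question of Liu and Zhou and, for surfaces of class $C^{1,1}$,
determines the universally inscribable $3$-polytopes.
\end{abstract}
\maketitle

In 1992, Schramm \cite{Sch} showed that every convex polyhedron has a
combinatorial equivalent whose edges all touch a given \emph{egg}, that is, a
given smooth strictly convex surface. For vertices the corresponding question
is the following:

\begin{quote}
Which convex polyhedra have, for every egg, a combinatorial equivalent with
all its vertices on that egg?
\end{quote}

Such polyhedra are called \emph{universally inscribable}; they form one of the
six topics in the survey of Padrol and Ziegler \cite{PZ}. Gonska and Padrol
\cite{GP} constructed large families of universally inscribable polytopes.
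Liu and Zhou \cite{LZ} studied the local problem. They call a graph that can
be inscribed in the sphere \emph{stable} if it can also be inscribed in every
sufficiently close convex surface, and they proved stability, under smooth
perturbations, for some special families.

A universally inscribable polyhedron must in particular be inscribable in the
sphere. We show that this is also sufficient, both for the local problem and
for all eggs of class $C^{1,1}$.

A \emph{convex surface} will be the boundary of a compact convex subset of
$\E^3$ with nonempty interior. A \emph{polyhedral graph} is a $3$-connected
planar graph. It is \emph{inscribable in} a convex surface $\Sigma$ if it is
the one-skeleton of a convex polyhedron with all vertices on $\Sigma$, and it
is \emph{of inscribable type} if it is inscribable in the unit sphere $\Sph$.
In the projective model of $\h^3$, polyhedra inscribed in $\Sph$ are ideal
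polyhedra. These are described by the following theorem, announced in
\cite{HRS} and proved in \cite{R96}.

\begin{Rivin}
A polyhedral graph $G$ with edge weights $\theta(e)$ is the one-skeleton of a
convex ideal polyhedron with exterior dihedral angles $\theta(e)$ if and only
if\/\textup{:}
\begin{enumerate}
\item $0<\theta(e)<\pi$ for every edge $e$.
\item The weights of the edges at each vertex add up to $2\pi$.
\item The weights along each circuit of the dual graph that does not bound a
face add up to more than $2\pi$.
\end{enumerate}
\end{Rivin}

We call $\theta$ a \emph{weak weighting} if it satisfies (2), (3) and
$0\le\theta(e)<\pi$. A convex surface is \emph{$\delta$-round} if it encloses
the ball of radius $1-\delta$ about the origin and lies in the ball of radius
$1+\delta$.

\begin{Theorem}[Stability]
Let $G$ be a polyhedral graph with a weak weighting. There is a $\delta>0$
such that $G$ is inscribable in every $\delta$-round convex surface that is
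not an ellipsoid. In particular, a graph of inscribable type is inscribable
in every $\delta$-round convex surface, for some $\delta=\delta(G)>0$.
\end{Theorem}

The second assertion follows from the first and the Theorem of Rivin, since an
ellipsoid is an affine image of the sphere. The first is proved in \S1.

\begin{Note}
For a graph whose faces are all triangles, stability is immediate, because the
combinatorial type survives any small motion of the vertices. Larger faces
must be kept flat, and the main difficulty arises for bipartite graphs. There
the flatness equations are dependent on the sphere. Miquel's theorem is the
simplest instance: if seven vertices of a combinatorial cube lie on a sphere,
so does the eighth. On a nearby surface one equation is left over, and the
implicit function theorem does not solve it.
\end{Note}

A point of a convex surface is \emph{elliptic} if, in suitable affine
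coordinates $(z,t)\in\C\times\R$ centered at that point, the surface is
locally a graph $t=|z|^2+o(|z|^2)$. Every convex surface of class $C^{1,1}$
has an elliptic point. Indeed, its Gauss map is Lipschitz and onto, so by the
area formula it has an invertible derivative somewhere.

\begin{Theorem}
Let $\Sigma$ be a convex surface with an elliptic point. Every graph of
inscribable type is inscribable in $\Sigma$. If $\Sigma$ is not an ellipsoid,
so is every polyhedral graph with a weak weighting.
\end{Theorem}

\begin{proof}
Let $K$ be the body bounded by $\Sigma$. In the coordinates above, let
$K_\varepsilon$ be its image under
$(z,t)\mapsto(z/\varepsilon,t/\varepsilon^2)$. These bodies lie in
$\{t\ge0\}$ and converge on compact sets to $\{t\ge|z|^2\}$ as
$\varepsilon\to0$. The projective map
\[
f(z,t)=\Bigl(\frac{2z}{t+1},\frac{t-1}{t+1}\Bigr)
\]
takes $\{t>-1\}$ onto the half-space $\{t<1\}$, and takes $\{t\ge|z|^2\}$ onto
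the closed unit ball minus its north pole. So the convex bodies
$f(K_\varepsilon)$ lie in $\{t<1\}$ and converge to the ball on compact
subsets of that half-space.

Fix $\delta>0$. For small $\varepsilon$, the body $f(K_\varepsilon)$ contains
the ball of radius $1-\delta$. If it also contained a point of norm greater
than $1+\delta$, then by convexity it would contain a point of norm
$1+\delta/2$ with $t\le(1+\delta/2)/(1+\delta)$. This is impossible for small
$\varepsilon$. Hence $\partial f(K_\varepsilon)$ is eventually $\delta$-round,
and it is an ellipsoid only if $\Sigma$ is. Apply Theorem 1 and carry the
inscribed polyhedron back to $\Sigma$.
\end{proof}

We can now answer the opening question.

\begin{chU}
For a polyhedral graph $G$, the following are equivalent:
\begin{enumerate}
\item[(a)] $G$ is inscribable in every convex surface of class $C^{1,1}$.
\item[(b)] $G$ is inscribable in every convex surface close enough to the
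sphere.
\item[(c)] $G$ has a weighting that satisfies (1)--(3).
\end{enumerate}
\end{chU}

By Smith's algorithm for (c) \cite{HRS}, these properties can be decided in
polynomial time.

\begin{chE}
A convex surface with an elliptic point is an ellipsoid if and only if the
graph of the cube with one face diagonal added is not inscribable in it.
\end{chE}

To see this, give the edges of the cube weight $2\pi/3$ and the diagonal
weight $0$. This is a weak weighting, so Theorem 2 applies. On the other hand,
add the equations (2) with opposite signs on the two color classes of the
cube. This shows that the diagonal must have weight $0$, so the graph is not
of inscribable type.

\begin{Notes}
Some hypothesis on the surface is needed. The vertices of a polyhedron
inscribed in a tetrahedron are covered by four of its faces, which excludes
every triangulation with more than $12$ vertices.

If eggs are only required to be $C^1$, then Theorem 2 does not apply to those
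whose curvature vanishes almost everywhere, and we do not settle the question
for all of these. The conclusion does hold for a generic convex surface in the
sense of Baire. Indeed, the surfaces having a projective image that is
$\delta'$-round for some $\delta'<\delta(G)$ form an open set. By the proof of
Theorem 2 this set contains all smooth surfaces, so it is dense, and there are
only countably many graphs $G$.
\end{Notes}

\section{Inscription in nearly round surfaces}

We start from an ideal polyhedron and move its vertices radially onto the
given surface. The flatness of the faces is expressed in terms of hyperbolic
dihedral angles. Condition (2), which says that the Gauss image of an ideal
vertex has perimeter $2\pi$, then produces the only relation among the
flatness equations. The failure of (2) at vertices off the sphere measures the
leftover equation.

\subsection{Polyhedra near an ideal polyhedron}

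Fix a polyhedral graph $G$ with vertex set $V$ and a weak weighting $\theta$.
Let $G_0$ be the spanning subgraph formed by the edges of positive weight.

Every edge cut of $G$ is a disjoint union of circuits of the dual graph. Its
weight is therefore at least $2\pi$, with equality only if it cuts off a
single vertex. Suppose that removing at most two vertices split $G_0$ into
nonempty parts $A$ and $A'$ with no edge between them. By (2), the cuts around
$A$ and $A'$ would have total weight at most $4\pi$. Then $A$ would be a single
vertex with at most two edges of positive weight, contrary to (2) and
$\theta<\pi$. So $G_0$ is polyhedral, and $\theta$ satisfies (1)--(3) on
$G_0$.

Identify $\h^3$ with the open unit ball. By the Theorem of Rivin there is an
ideal polyhedron $Q$ with one-skeleton $G_0$ and angles $\theta$. Let
$x=(x_v)_{v\in V}$ be its vertices. Complete $G$ to a triangulation $T$, and
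let $D$ be the set of edges of $T$ not in $G_0$. These are diagonals of faces
of $Q$.

A M\"obius transformation $g$ of $\Sph$ acts projectively on a neighborhood of
the closed ball. Consider a configuration $p=(p_v)$ of points of $\E^3$ close
to $gx$; the points may lie inside, on, or outside the sphere. The triangles
of $T$ span a polyhedral surface, every edge of which passes through $\h^3$.
So each edge $e$ has a signed exterior dihedral angle $\theta_e(p)$, positive
when the surface is convex at $e$. This angle is a smooth function of $p$ and
is invariant under M\"obius transformations. It is positive on $G_0$, and
$\theta_e(x)=0$ for $e\in D$.

Suppose that
\begin{equation}\tag{A}
\theta_e(p)>0\ \text{ for } e\in D\cap G,\qquad
\theta_e(p)=0\ \text{ for } e\in D\setminus G.
\end{equation}
The surface is star-shaped about an interior point of $gQ$, and is convex or
flat along each edge. It therefore bounds a convex polyhedron, whose
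one-skeleton is $G$. Our task is to solve (A) with all $p_v$ on the given
surface.

Put $\sigma_v(p)=\sum_{e\ni v}\theta_e(p)$. For a convex vertex in $\h^3$,
this is the perimeter of its Gauss image. We write $|g'|$ for the conformal
factor of $g$ in the round metric.

\begin{Lemma}
We have $\sigma_v(p)-2\pi=k_v(p)\,(|p_v|-1)$, where $k_v$ is smooth and
\[
k_v(x)>0,\qquad k_v(gx)=k_v(x)\,|g'(x_v)|^{-2}.
\]
\end{Lemma}

\begin{proof}
If $p_v\in\Sph$, the link of $p_v$ is a simple Euclidean polygon with exterior
angles $\theta_e(p)$. So $\sigma_v(p)=2\pi$, wherever the other points are.
This gives the factorization.

To find the sign of $k_v(x)$, use the upper half-space model with
$x_v=\infty$. The neighbors of $x_v$ in $T$ lie on the boundary of a convex
plane polygon $\Lambda$ and include its corners. Keep them fixed, and let
$p_v$ be the point at height $H$ above $0$. As $H\to\infty$, the link of $p_v$
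is a spherical polygon of area $(4+o(1))\operatorname{area}(\Lambda)/H^2$. By
the Gauss--Bonnet theorem, $\sigma_v$ equals $2\pi$ minus this area. In the
projective model $1-|p_v|^2=\cosh^{-2}d(0,p_v)$, which is asymptotic to a
positive multiple of $H^{-2}$. Hence $k_v(x)>0$.

Finally, $\sigma_v$ is M\"obius invariant, and
$(1-|gp_v|^2)/(1-|p_v|^2)\to|g'(x_v)|^2$ as $p_v\to x_v$. This gives the last
formula.
\end{proof}

When $G_0$ is bipartite, let $a_v=\pm1$ be its two-coloring, and put
$c_e=a_u+a_v$ for each edge $e=uv$ of $T$. Then $c$ vanishes on $G_0$. It does
not vanish on all of $D$, because $T$ contains triangles.

\begin{Lemma}
Consider the map $(\theta_e)_{e\in D}$ on configurations in $(\Sph)^V$. The
image of its differential at $x$ is $\R^D$ if $G_0$ is not bipartite. It is
the hyperplane $\sum_{e\in D}c_ey_e=0$ if $G_0$ is bipartite.
\end{Lemma}

\begin{proof}
We first show that an infinitesimal motion on $\Sph$ that preserves all the
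angles of $T$ is a M\"obius motion. The hypothesis says that the faces of $Q$
stay flat and keep their dihedral angles, to first order. It does not depend
on how the faces are triangulated. So we may hold a vertex at $\infty$ and
triangulate the faces through it by diagonals from it. The remaining triangles
are then nondegenerate Euclidean triangles that tile a convex polygon.

For an edge $e$ of this tiling, of length $\ell_e$, we have
$\theta_e=\pi-\alpha-\alpha'$. Here $\alpha$ and $\alpha'$ are the angles
opposite $e$, with $\alpha'=0$ on the boundary. Hence
$\sum_e(\dot\alpha+\dot\alpha')\,\dot\ell_e/\ell_e=0$. Group the terms by
triangles. In each triangle $\sum_i\dot\alpha_i=0$, and by the law of sines
$\dot\ell_i/\ell_i-\dot\alpha_i\cot\alpha_i$ is independent of $i$. We obtain
\[
\sum_{\text{triangles}}\ \sum_{i=1}^3\dot\alpha_i^2\cot\alpha_i=0 .
\]
As a form in $\dot\alpha_1$ and $\dot\alpha_2$, the inner sum has determinant
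$1$ and positive diagonal entries. So all $\dot\alpha_i$ vanish, and the
motion is a similarity.

The differential of $(\theta_e)_{e\in T}$ thus has rank $2|V|-6$. Its image
lies in the space of edge vectors whose sum at each vertex is zero. As $T$ is
connected and not bipartite, that space has dimension $(3|V|-6)-|V|$, so it
equals the image.

The linear forms that vanish on this space are those with coefficient
$b_u+b_v$ on the edge $uv$, for some $b\in\R^V$. Such a form involves only the
edges of $D$ exactly when $b_u+b_v=0$ on $G_0$. This forces $b=0$ if $G_0$ is
not bipartite, and makes $b$ a multiple of $a$ if it is.
\end{proof}

In the bipartite case $\sum_{e\in D}c_e\theta_e(p)=\sum_va_v\sigma_v(p)$.
Taking $p=x$ shows that $\sum_va_v=0$. Lemma 1 now gives the identity
\begin{equation}\tag{B}
\sum_{e\in D}c_e\,\theta_e(p)=\sum_{v\in V}a_v\,k_v(p)\,(|p_v|-1).
\end{equation}
Its right-hand side is the obstruction to making all the faces flat.

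\subsection{The obstruction changes sign}

In this subsection $G_0$ is bipartite. Fix a compact connected neighborhood
$B$ of the identity in the M\"obius group. The set $\mathcal C=\SO\cdot B$ is
compact and connected. For a continuous function $h$ on $\Sph$, with supremum
norm $\|h\|$, put
\[
\mu_g(h)=\sum_{v\in V}a_v\,k_v(x)\,|g'(x_v)|^{-2}\,h(gx_v).
\]
By Lemma 1, this is the linear part of (B) when the vertices of $gQ$ are moved
radially by $h$. Note that $\mu_{rg}(h)=\mu_g(h\circ r)$ for every rotation
$r$. Let $\mathcal H_l$ be the space of spherical harmonics of degree $l$.

\begin{Lemma}
There is a constant $\kappa>0$ such that every continuous real function $h$
orthogonal to $\mathcal H_0\oplus\mathcal H_1\oplus\mathcal H_2$ satisfies
\[
\max_{g\in\mathcal C}\mu_g(h)\ge\kappa\|h\|,\qquad
\min_{g\in\mathcal C}\mu_g(h)\le-\kappa\|h\|.
\]
\end{Lemma}

\begin{proof}
Replacing $h$ by $-h$ interchanges the two inequalities, so we prove the
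first. Since $h$ has mean zero, so does the function $r\mapsto\mu_{rb}(h)$ on
$\SO$, for every $b\in B$. In particular the maximum is nonnegative. If the
lemma fails, there are functions $h_n$ as in the statement with $\|h_n\|=1$
and $M_n=\max_{\mathcal C}\mu_g(h_n)\to0$. Because the means vanish,
\begin{equation}\tag{C}
\int_{\SO}|\mu_{rb}(h_n)|\,dr\le2M_n\longrightarrow0\qquad(b\in B),
\end{equation}
where $dr$ is the invariant probability measure.

1.\ \emph{For each $l\ge3$ there are $b\in B$ and $Y\in\mathcal H_l$ with
$\mu_b(Y)\ne0$.} Choose a stereographic coordinate $z$ in which the vertices
$z_v$ are all finite. Take $Y=z^l/(1+|z|^2)^l$, and let $b_t(z)=z+t$, which
lies in $B$ for small $t\in\C$. Since $|b_t'(z)|=(1+|z|^2)/(1+|z+t|^2)$,
\[
\mu_{b_t}(Y)=\sum_v w_v\,
\frac{(z_v+t)^l}{\bigl(1+(z_v+t)(\bar z_v+\bar t\,)\bigr)^{l-2}}
\]
with nonzero constants $w_v$. If this vanished for all small $t$, it would
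vanish as a rational function of two independent variables $t$ and $\bar t$.
But the $v$th term has a pole along the irreducible conic
$1+(z_v+t)(\bar z_v+\bar t\,)=0$, and these conics are distinct.

2.\ \emph{The functions $h_n$ tend weakly to zero.} Take $l$, $b$ and $Y$ as in
Step 1. For any $Y'\in\mathcal H_l$, Schur orthogonality gives
\[
\int_{\SO}\mu_b(h_n\circ r)\,\overline{\langle Y'\circ r,Y\rangle}\,dr
=\frac{\mu_b(Y)\,\langle h_n,Y'\rangle}{2l+1}.
\]
By (C), $\langle h_n,Y'\rangle\to0$. For $l\le2$ these inner products vanish
by hypothesis. The harmonics span a dense subspace of $L^1(\Sph)$, and
$\|h_n\|=1$. Hence $\int h_n\varphi\to0$, uniformly for $\varphi$ in any
compact subset of $L^1(\Sph)$.

3.\ \emph{An extreme value of $h_n$ is detected by a single vertex.} After
passing to a subsequence, there are points $\xi_n$ at which $h_n$ takes the
same value, either $1$ or $-1$. Choose a vertex $v$ with $a_v$ equal to this
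value, and rotations $r_n$ with $r_nx_v=\xi_n$. Now use a stereographic
coordinate in which $x_v=\infty$, and let $b_t$ be translation by $t$, for $t$
in a small disc. Then $b_t\in B$, $b_tx_v=x_v$ and $|b_t'(x_v)|=1$. So
\[
M_n\ge\mu_{r_nb_t}(h_n)
=k_v(x)+\sum_{u\ne v}a_uk_u(x)\,|b_t'(x_u)|^{-2}\,h_n(r_nb_tx_u).
\]
Average over $t$. For $u\neq v$, the map $t\mapsto b_tx_u$ is a diffeomorphism
onto its image. The sum therefore averages to
$\int h_n\cdot(\varphi\circ r_n^{-1})$, for a bounded function $\varphi$
independent of $n$. The rotations of $\varphi$ form a compact subset of
$L^1(\Sph)$, so this integral tends to zero by Step 2. Thus
$\liminf M_n\ge k_v(x)>0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem 1}

Let $\Sigma$ be a $\delta$-round convex surface that is not an ellipsoid, and
write
\[
\Sigma=\{(1+h(\xi))\,\xi:\ \xi\in\Sph\}.
\]

We first arrange that $h$ is orthogonal to
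$\mathcal H_0\oplus\mathcal H_1\oplus\mathcal H_2$. Consider the affine maps
$\xi\mapsto\xi+t+S\xi$, with $t\in\R^3$ and $S$ symmetric. Assign to $(t,S)$
the projection to $\mathcal H_0\oplus\mathcal H_1\oplus\mathcal H_2$ of the
function $h$ that describes the image of $\Sigma$. If $\Sigma$ is the sphere,
this assignment is smooth and vanishes at $0$. Its derivative there is
\[
(t,S)\longmapsto\langle t,\xi\rangle+\langle S\xi,\xi\rangle,
\]
an isomorphism of nine-dimensional real spaces. For a general $\Sigma$ the
assignment is continuous, and near $0$ it converges uniformly to that of the
sphere as $\delta\to0$. By Brouwer degree it has a zero, which tends to $0$
with $\delta$.

Replace $\Sigma$ by the corresponding affine image. This does not affect
inscribability, and the new surface is still as round as we please. We keep
the letters $\delta$ and $h$. Then $0<\|h\|\le\delta$, since $\Sigma$ was not
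an ellipsoid. Every support plane of $\Sigma$ misses the open ball of radius
$1-\delta$, so its normal makes an angle $O(\sqrt\delta)$ with the radius at
the point of contact. Hence $h$ has Lipschitz constant $O(\sqrt\delta)$. Here
and below, the implied constants depend only on $Q$, $T$ and $B$.

Choose target angles $y^*\in\R^D$, positive on $D\cap G$ and zero on
$D\setminus G$, with $|y^*|\le\|h\|^2$. By (A), it suffices to find a
configuration $p$ on $\Sigma$, close to some $gx$ with $g\in\mathcal C$, such
that $\theta_e(p)=y^*_e$ for all $e\in D$.

If $G_0$ is not bipartite, put $D'=D$, and let $\mathcal C$ consist of the
identity alone. If it is bipartite, choose $e_0\in D$ with $c_{e_0}\ne0$, put
$D'=D\setminus\{e_0\}$, and let $\mathcal C$ be as in \S1.2. In both cases
Lemma 2 shows that $(\theta_e)_{e\in D'}$ is a submersion at $x$. So there is
a smooth family of configurations $x(y)\in(\Sph)^V$, defined for $y$ in a
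small closed ball in $\R^{D'}$, with
\[
x(0)=x,\qquad\theta_e(x(y))=y_e\quad(e\in D').
\]
For $g\in\mathcal C$, define a configuration on $\Sigma$ by
\[
p_v(g,y)=\bigl(1+h(gx_v(y))\bigr)\,gx_v(y).
\]
Then $\theta_e(p(g,y))=y_e+R_e(g,y)$ for $e\in D'$. The remainder $R$ is a
smooth function of $g$, $y$ and the numbers $h(gx_v(y))$, and it vanishes when
those numbers do. So $|R|=O(\|h\|)$, and $R$ has Lipschitz constant
$O(\sqrt\delta)$ in $y$.

For small $\delta$, the map $y\mapsto y^*|_{D'}-R(g,y)$ is therefore a
contraction of the ball. Its fixed point $y(g)$ depends continuously on $g$,
and $|y(g)|=O(\|h\|)$. The configuration $p(g)=p(g,y(g))$ satisfies
\[
\theta_e(p(g))=y_e^*\qquad(e\in D').
\]
If $G_0$ is not bipartite, this finishes the proof.

Suppose that $G_0$ is bipartite. We have
\[
k_v(p(g))=k_v(gx)+O(\|h\|),\qquad
|p_v(g)|-1=h(gx_v)+O(\sqrt\delta\,\|h\|).
\]
By (B) and Lemma 1,
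\[
\Psi(g):=\sum_{e\in D}c_e\,\theta_e(p(g))=\mu_g(h)+O(\sqrt\delta\,\|h\|).
\]
For small $\delta$, Lemma 3 shows that $\Psi$ takes a value above
$\kappa\|h\|/2$ and a value below $-\kappa\|h\|/2$. The number
$\sum_{e\in D}c_ey_e^*$ is $O(\|h\|^2)$, so it lies between these two values.
As $\Psi$ is continuous and $\mathcal C$ is connected, there is a
$g\in\mathcal C$ with
\[
\sum_{e\in D}c_e\,\theta_e(p(g))=\sum_{e\in D}c_e\,y_e^*.
\]
The terms with $e\ne e_0$ already agree, and $c_{e_0}\neq0$. Hence
$\theta_{e_0}(p(g))=y^*_{e_0}$ as well. So $p(g)$ satisfies (A), and it spans
a convex polyhedron with one-skeleton $G$ inscribed in $\Sigma$.\qed

\section{Acknowledgments}

The use of hyperbolic dihedral angles and of the Gauss image to study
inscription is taken from \cite{HRS,R96}. The rigidity computation in Lemma 2
is the infinitesimal form of Rivin's concavity argument \cite{R94}. Magnifying
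a convex body projectively at an elliptic point, as in the proof of Theorem 2,
is a standard device that goes back to Benz\'ecri \cite{Ben}. Characterization
$E$ is akin to the classical theorem that Miquel's configuration singles out
the circle geometries of quadrics \cite{WS}.

\begin{thebibliography}{9}

\bibitem{Ben} J.-P. Benz\'ecri, \emph{Sur les vari\'et\'es localement affines
et localement projectives}, Bull. Soc. Math. France \textbf{88} (1960),
229--332.

\bibitem{GP} B. Gonska and A. Padrol, \emph{Neighborly inscribed polytopes and
Delaunay triangulations}, Adv. Geom. \textbf{16} (2016), 349--360.

\bibitem{HRS} C. D. Hodgson, I. Rivin, and W. D. Smith, \emph{A
characterization of convex hyperbolic polyhedra and of convex polyhedra
inscribed in the sphere}, Bull. Amer. Math. Soc. (N.S.) \textbf{27} (1992),
246--251.

\bibitem{LZ} J. Liu and Z. Zhou, \emph{Intersection number and the stability
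of some inscribable graphs}, Geom. Dedicata \textbf{185} (2016), 105--121.

\bibitem{PZ} A. Padrol and G. M. Ziegler, \emph{Six topics on inscribable
polytopes}, Advances in Discrete Differential Geometry (A. I. Bobenko, ed.),
Springer, 2016, pp.~407--419.

\bibitem{R94} I. Rivin, \emph{Euclidean structures on simplicial surfaces and
hyperbolic volume}, Ann. of Math. (2) \textbf{139} (1994), 553--580.

\bibitem{R96} I. Rivin, \emph{A characterization of ideal polyhedra in
hyperbolic $3$-space}, Ann. of Math. (2) \textbf{143} (1996), 51--70.

\bibitem{Sch} O. Schramm, \emph{How to cage an egg}, Invent. Math.
\textbf{107} (1992), 543--560.

\bibitem{WS} B. L. van der Waerden and L. J. Smid, \emph{Eine Axiomatik der
Kreisgeometrie und der Laguerregeometrie}, Math. Ann. \textbf{110} (1935),
753--776.

\end{thebibliography}
\end{document}
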